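\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Es}{E_{\mathrm{sub}}}
\newcommand{\Em}{E_{\mathrm{mean}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\title{Global renormalized flows of stratified ideal fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the inviscid Boussinesq system in a channel has a global weak solution that conserves the energy and all the Casimirs, for every bounded density and every square integrable velocity, in any dimension $d\geq2$. The conservation laws hold at all times except possibly one. The solution is unique until that time, and branches immediately afterwards. For the inhomogeneous incompressible Euler equation we obtain global energy-conserving weak solutions for all such data without vacuum. We thicken a subsolution having one phase for each value of the density, and then apply an h-principle for a continuum of phases.
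\end{abstract}

\section{Introduction and main results}

We study the initial value problem for a stratified ideal fluid,
\begin{subequations}\label{eq:IE}
\begin{align}
\partial_t\rho+\dv(\rho v)&=0,\\
\partial_t(M(\rho)v)+\dv(M(\rho)v\otimes v)+\nabla p&=-g\rho e_d,\\
\dv v&=0,\\
(\rho,v)|_{t=0}&=(\rho^\circ,v^\circ),
\end{align}
\end{subequations}
in the channel $\Omega=\T^{d-1}\times(0,\frac12)$, where $\T=\R/\mathbb Z$ and $d\geq2$, with $v_d=0$ on $\partial\Omega$. Here $g\geq0$ and
$$M(\rho)=1+A\rho,\qquad 0\leq A<1.$$
A \emph{datum} consists of a measurable function $\rho^\circ:\Omega\to[-1,1]$ and a field $v^\circ$ in the space $H$ of divergence-free $L^2$ fields tangent to $\partial\Omega$.

For $A=0$ and $g>0$, \eqref{eq:IE} is the inviscid Boussinesq system. The bound $|\rho^\circ|\leq1$ is then just a choice of $g$. For $A>0$, it is the inhomogeneous Euler equation for the density $M(\rho)$ under gravity $g/A$. Up to a constant factor, every density that is bounded above and away from zero has this form.

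A \emph{weak solution} on $[0,T)$ is a pair with $|\rho|\leq1$ and $v\in L^\infty(0,T;H)$ such that
\begin{align}
\iint\beta(\rho)(\partial_t\psi+v\cdot\nabla\psi)+\int\beta(\rho^\circ)\psi(0)&=0,\label{eq:weak1}\\
\iint\big(M(\rho)(v\cdot\partial_t\varphi+v\otimes v:\nabla\varphi)-g\rho\varphi_d\big)+\int M(\rho^\circ)v^\circ\cdot\varphi(0)&=0,\label{eq:weak2}
\end{align}
for $\beta(a)=a$ and all $\psi,\varphi\in C_c^1([0,T)\times\overline\Omega)$ with $\varphi(t)\in H$. It is \emph{renormalized} \cite{DL89} if \eqref{eq:weak1} holds for all $\beta\in C([-1,1])$. It is \emph{admissible} if its energy
$$E(t)=\int_\Omega\Big(\frac12M(\rho)|v|^2+g\rho x_d\Big)\dif x$$
is, for almost every $t$, at most the energy $E^\circ$ of the datum.

Classical solutions conserve $E$ and the Casimirs $\int\beta(\rho)$. We show that the Boussinesq system can always be solved globally without giving up any of these laws.

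\begin{thm}\label{thm:B}
Let $A=0$ and $g>0$. For every datum there is $T_*\in[0,\infty]$ with the following properties.
\begin{enumerate}[(i)]
\item There is a global renormalized solution $(\rho,v)\in C([0,\infty)\setminus\{T_*\};L^2)$ that attains the datum strongly in $L^2$ and satisfies
\begin{equation}\label{eq:cons}
E(t)=E^\circ,\qquad\int_\Omega\beta(\rho(t))\dif x=\int_\Omega\beta(\rho^\circ)\dif x
\end{equation}
for all $t\neq T_*$ and all $\beta\in C([-1,1])$.
\item Every admissible renormalized solution coincides with it for $t<T_*$.
\item If $T>T_*$, there are infinitely many solutions as in (i) that are pairwise different on $(T_*,T)$. This remains true if, on $(T_*,\infty)$, we ask the energy to decrease strictly from $E^\circ$ instead of being constant.
\item If a $C^1([0,T]\times\overline\Omega)$ solution exists, then $T_*\geq T$ and the two solutions agree on $[0,T]$.
\end{enumerate}
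\end{thm}

In particular, every classical solution has a conservative continuation past any singularity. Also, two fluids separated by an arbitrary measurable interface admit a global evolution in which the density takes only the two original values. By (ii), if the solution has no strong limit as $t\uparrow T_*$, then no other admissible renormalized solution has one.

\begin{thm}\label{thm:E}
Let $0<A<1$ and $g\geq0$, and fix any datum.
\begin{enumerate}[(a)]
\item There are $T_*\in[0,\infty]$ and a global weak solution, attaining the datum strongly in $L^2$, with $v\in C([0,\infty)\setminus\{T_*\};L^2)$ and $E(t)=E^\circ$ for all $t\neq T_*$. It satisfies $\int\beta(\rho(t))\leq\int\beta(\rho^\circ)$ for all $t$ and all continuous convex $\beta$, and it satisfies \eqref{eq:cons} for all $t>T_*$. Statements (iii) and (iv) above hold for this class of solutions.
\item Let $\tilde E\in C([0,\infty))$ be bounded, with $\tilde E(0)=E^\circ$ and $\tilde E(t)>E^\circ$ for $t>0$. Then there are infinitely many global renormalized solutions in $C([0,\infty);L^2)$ with energy $\tilde E$.
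\end{enumerate}
\end{thm}

Our starting point is the construction of Euler flows from a vortex filament by Gancedo, Hidalgo-Torn\'e and Mengual \cite{GHM24}. They do not regularize the singular datum. They give it a thickness $c(t)$ that grows from $c(0)=0$, and an antidivergence operator converts the resulting error into a Reynolds stress. Convex integration then acts on time intervals away from the singular time. We apply this scheme to a different singular object, namely a measure-valued solution of \eqref{eq:IE}. Three new difficulties arise.

Firstly, the mean density is not enough to describe a subsolution, because the final solution has to reproduce the whole distribution of $\rho^\circ$. We therefore use one phase for each value of the density. The relaxation becomes infinite dimensional, and we have to prove an h-principle for it.

Secondly, thickening costs energy. The filament has infinite energy, whereas here the budget is fixed by the datum. We show that from the time $T_*$ on there is a positive energy gap, and we fit $c(t)$ below it.

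Thirdly, before $T_*$ no energy is available, so convex integration cannot undo any mixing of the phases. We have to prove that no mixing takes place. This is where the assumptions $A=0$ and $g>0$ enter.

\subsection{Open questions and future work}

For $A>0$ we do not know whether the solution in Theorem \ref{thm:E}(a) is renormalized before $T_*$. Part (b) gives renormalization at all times, but at the price of an excess of energy, which may be arbitrarily small. We do not treat vacuum, curved boundaries or the local energy inequality.

\subsection{Overview of literature}

\subsubsection*{Stratified ideal fluids}
Both systems are locally well posed for regular data \cite{CN97,Dan10}. Boussinesq solutions can become singular in finite time; see \cite{CH22} for smooth data in the presence of a boundary and \cite{EP23} for H\"older classes. Viscous inhomogeneous fluids have global weak solutions with renormalized density \cite{Lio96}. Without viscosity, the natural bounds allow both oscillations and concentrations, and compactness only gives measure-valued solutions in the sense of DiPerna and Majda \cite{DM87}. To our knowledge, global existence of admissible weak solutions for general data was open for both systems, even without asking for renormalization.

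Our subsolutions adapt Brenier's multiphase description of incompressible flows \cite{Bre97,Bre99}, except that only the total momentum is balanced. Averaging generalized solutions and restarting them with a smaller energy are familiar operations; see e.g.~\cite{BFH20}.

\subsubsection*{Convex integration}
The notion of subsolution and the Baire category scheme that we use are due to De Lellis and Sz\'ekelyhidi \cite{DS09,DS10}. For constant density, Wiedemann \cite{Wie11} obtained weak solutions for all $L^2$ data. Sz\'ekelyhidi and Wiedemann \cite{SW12} mollified measure-valued solutions and obtained admissible solutions for a dense set of data. Admissible solutions for every datum on the torus have recently been constructed in \cite{Adm26}. We do not use that result, and we claim no novelty when $\rho^\circ$ is constant.

For variable density, the closest works are those of Gebhard, Kolumb\'an and Sz\'ekelyhidi \cite{GKS21} and of Gebhard and Kolumb\'an \cite{GK22}. They compute the relaxation for two fluids, for $A>0$ and $A=0$ respectively, and construct admissible mixing solutions from the flat Rayleigh--Taylor interface. Wild solutions with a passive tracer appear in \cite{BLN15}, H\"older continuous ones in \cite{MNY24,GiK24}, and solutions of the Boussinesq system with thermal diffusion in \cite{CM17}. None of these works gives admissible solutions of \eqref{eq:IE} for arbitrary data.

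\subsubsection*{General notation}
\begin{itemize}
\item The variable $a\in[-1,1]$ labels the phases. All derivatives act on $(t,x)$ only.
\item We write $\xi\odot\xi'=\xi\otimes\xi'+\xi'\otimes\xi$. Symmetric matrices are ordered as quadratic forms, and $|S|$ is the operator norm.
\end{itemize}

\subsection{Organization of the paper}
Sections \ref{sec:heur} and \ref{sec:sketch} are informal. Section \ref{sec:ER} introduces the relaxed system. We thicken subsolutions in Section \ref{sec:sub} and find the time $T_*$ in Section \ref{sec:energy}. Section \ref{sec:h} contains the h-principle and the proofs of the theorems. The appendices deal with a Galerkin scheme and the antidivergence operator.

\section{Heuristics}\label{sec:heur}

\subsection{Phases that share a point}
A weak limit of renormalized solutions has, at each point, a probability distribution $\nu_{t,x}$ of densities. Each phase $a$ is conserved, but it may move with its own velocity $u(t,x,a)$.

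Conversely, take two streams with velocities $u_1$ and $u_2$. Since $d\geq2$, they can be arranged in thin alternating layers whose normal is orthogonal to $u_1-u_2$. The layers slide along each other, so this costs no energy. One may hope to resolve any mixture by repeating this operation.

\subsection{The energy gap}
If the phases have different velocities, giving all of them the mean velocity lowers the energy. The energy released can pay for a Reynolds stress. If no relaxed solution releases energy, then all phases move together, and we have a weak solution. In the Boussinesq case this should also exclude mixtures, since the heavy part of a mixture would sink through the light part.

\section{Sketch of the proof}\label{sec:sketch}

The subsolutions with the given datum and with energy at most $E^\circ$ form a nonempty convex set. Let $T_*$ be the first time at which the mean flow of one of them loses energy.

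Before $T_*$, every subsolution is a weak solution. To exclude mixing, we write a mixed state as the average of two states with different mean densities. We evolve both and average the results. The two velocities are forced to agree, although the buoyancy forces differ. This is a contradiction.

After $T_*$, we restart subsolutions at times $t_n\to T_*$ and take a convex combination. Its energy is strictly below $E^\circ$ at all later times. We average it over space-time translations of size $c(t)$, with $c(T_*)=0$. The energy cost is $O(\sqrt c+|\dot c|+|\ddot c|)$, and it fits in the gap. The result is a continuous subsolution in which every phase is present everywhere.

Finally, we write this subsolution as a superposition of finitely many streams and a small remainder. Plane waves separate the streams without changing the energy. A Baire category argument concludes the proof.

\section{Multiphase Euler--Reynolds equation}\label{sec:ER}

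We extend all fields to $\T^d$ by the reflection $\iota(x',x_d)=(x',-x_d)$. Thus $\rho\circ\iota=\rho$, $v\circ\iota=\iota v$ and, for tensors, $S\circ\iota=\iota S\iota$. We call such objects \emph{symmetric}. Then $H$ is the space of symmetric divergence-free $L^2$ fields, and the force is $-\rho\nabla\Phi$ with
$$\Phi(x)=g\operatorname{dist}(x_d,\mathbb Z).$$
Weak solutions in $\Omega$ correspond exactly to symmetric weak solutions in $\T^d$. Indeed, the test functions in \eqref{eq:weak1} and \eqref{eq:weak2} have Lipschitz symmetric extensions, which can be mollified. From now on, integrals in $x$ are over $\T^d$ unless otherwise stated. This doubles all energies, and we keep the same notation for them.

A \emph{state} is a pair $(\gamma,\ell)$, where $\gamma=\mathrm dx\otimes\nu_x$ is a symmetric probability measure on $\T^d\times[-1,1]$ with first marginal $\mathrm dx$, and $\ell\in H$. Both components carry their weak topologies. The mean density is $\rho=\int a\dif\nu_x$. The mean velocity is the unique $v\in H$ such that
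$$\int M(\rho)v\cdot\varphi=\int\ell\cdot\varphi\qquad\text{for all }\varphi\in H.$$
The state is \emph{pure} if $\nu_x=\delta_{\rho(x)}$ almost everywhere. We identify the datum with the pure state having $(\rho,v)=(\rho^\circ,v^\circ)$.

We define
$$\Em(\gamma,\ell)=\int\Big(\frac12M(\rho)|v|^2+\rho\Phi\Big).$$
For every $\varphi\in H$,
\begin{equation}\label{eq:dual}
\int\Big(\ell\cdot\varphi-\frac12M(\rho)|\varphi|^2+\rho\Phi\Big)=\Em(\gamma,\ell)-\frac12\int M(\rho)|v-\varphi|^2.
\end{equation}
The left side is an affine continuous function of the state. This has three consequences.
\begin{enumerate}[(E1)]
\item $\Em$ is convex and lower semicontinuous.
\item The midpoint of two states with mean velocities $v_1,v_2$ and mean energies $E_1,E_2$ has $\Em\leq\frac12(E_1+E_2)-\frac{1-A}8\|v_1-v_2\|_{L^2}^2$.
\item If states converge and their mean energies converge to that of the limit, then the mean velocities converge strongly in $L^2$.
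\end{enumerate}
For (E2), take as $\varphi$ the mean velocity of the midpoint. For (E3), take that of the limit.

\begin{defi}\label{def:sub}
A \emph{subsolution} on $[t_0,\infty)$ is a symmetric triple $z=(\gamma,u,S)$ with the following properties.
\begin{enumerate}[(a)]
\item $u(t,x,a)$ belongs to $L^2_{\rm loc}(\gamma_t\dif t)$, and $t\mapsto S_t$ is a weakly$^*$ measurable, essentially bounded family of measures on $\T^d$ with values in the symmetric matrices. For almost every $t$,
\begin{equation}\label{eq:R}
R_t:=S_t-\Big(\int M(a)\,u\otimes u\dif\nu_{t,x}\Big)\dif x\geq0.
\end{equation}
\item $(\gamma_t,\ell_t)$ is a continuous curve of states, where $\ell_t$ is, for almost every $t$, the projection onto $H$ of the momentum $q=\int M(a)u\dif\nu_{t,x}$.
\item In the sense of distributions,
\begin{equation}\label{eq:ER}
\partial_t\gamma+\dv(u\gamma)=0,\qquad\partial_tq+\dv S+\nabla p=-\rho\nabla\Phi.
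\end{equation}
\end{enumerate}
Its energy is $\Es(t)=\frac12\tr S_t(\T^d)+\int\rho_t\Phi$.
\end{defi}

The second equation in \eqref{eq:ER} is tested against smooth divergence-free fields. By symmetry it is enough to use symmetric ones. The first equation implies that the second marginal of $\gamma_t$ does not depend on time. We call it $\sigma$. Two subsolutions that have the same state at some time can be concatenated there.

We write $\Em(t)=\Em(\gamma_t,\ell_t)$. Since $\int q\cdot v=\int M(\rho)|v|^2$, expanding the square gives
\begin{equation}\label{eq:defect}
\Es(t)-\Em(t)=\frac12\tr R_t(\T^d)+\frac12\int M(a)|u-v|^2\dif\gamma_t\geq0
\end{equation}
for almost every $t$. By (E1), if $\Es$ is bounded almost everywhere by a continuous function on an interval, then $\Em$ obeys the same bound at every point of it.

\begin{lemma}\label{lem:sol}
If $\Es=\Em$ almost everywhere on an interval, then $(\rho,v)$ is a weak solution there. It is renormalized if almost all the states are pure. Conversely, a renormalized solution defines a subsolution with $\Es=E$.
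\end{lemma}
\begin{proof}
By \eqref{eq:defect}, $R=0$ and $u=v$. Since $M$ is affine, $q=M(\rho)v$ and $S=M(\rho)v\otimes v$. Now test the first equation in \eqref{eq:ER} with $\beta(a)\psi(t,x)$. For the converse, take $\nu_{t,x}=\delta_{\rho(t,x)}$, $u=v$ and $S=M(\rho)v\otimes v$. The equations provide a continuous representative of the curve of states.
\end{proof}

\begin{lemma}\label{lem:compact}
The subsolutions form a convex set in the variables $(\gamma,u\gamma,S)$, and $\Es$ is affine on it. A sequence with uniformly bounded energy has a subsequence converging weakly$^*$ to a subsolution. Along it, the curves of states converge locally uniformly and the energies converge weakly$^*$ in $L^\infty$.
\end{lemma}
\begin{proof}
Condition \eqref{eq:R} is equivalent to the family of inequalities
\begin{equation}\label{eq:linear}
\iint\zeta\,(\xi\otimes\xi):\mathrm dS_t\dif t\geq\iint\zeta M(a)\big(2f\,u\cdot\xi-f^2\big)\dif\gamma_t\dif t,
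\end{equation}
for $\xi\in\R^d$ and continuous compactly supported functions $\zeta(t,x)\geq0$ and $f(t,x,a)$. These inequalities and the equations \eqref{eq:ER} are linear in $(\gamma,u\gamma,S)$. This proves convexity.

An energy bound controls $\tr S_t(\T^d)$, $\int|u|^2\dif\gamma_t$ and $\|q(t)\|_{L^2}$. By \eqref{eq:ER}, the pairings of $\gamma_t$ and $\ell_t$ with smooth test functions are then uniformly Lipschitz in time. The Arzel\`a--Ascoli and Banach--Alaoglu theorems give a convergent subsequence, and \eqref{eq:ER} and \eqref{eq:linear} pass to the limit. By \eqref{eq:linear} and the Riesz representation theorem, the limit of the measures $u\gamma$ has an $L^2$ density with respect to the limit of the measures $\gamma$.
\end{proof}

\begin{lemma}[Restart]\label{lem:restart}
For every state $(\gamma,\ell)$ and every $t_0$, there is a subsolution on $[t_0,\infty)$ that starts from this state and satisfies $\Es\leq\Em(\gamma,\ell)$ almost everywhere.
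\end{lemma}
\begin{proof}
See Appendix \ref{sec:galerkin}.
\end{proof}

\section{The subsolution}\label{sec:sub}

In this section we use an energy gap to produce a subsolution that is suitable for convex integration.

\begin{defi}
A subsolution is \emph{strict} on $(T,\infty)$ if, for these times,
$$\gamma_t=\theta(t,x,a)\dif x\dif\sigma(a),\qquad u\gamma_t=m(t,x,a)\dif x\dif\sigma(a),$$
the stress $S$ is a continuous function, and the following holds on every compact interval $J\subset(T,\infty)$. We have $(\theta,m)\in L^2(\sigma;C(J\times\T^d))$, the function $\theta$ is bounded below by a positive constant, and
$$R=S-\int M(a)\frac{m\otimes m}{\theta}\dif\sigma$$
is positive definite.
\end{defi}

\begin{prop}\label{prop:open}
Let $z$ be a subsolution on $[0,\infty)$ and let $T\geq0$. Let $\tilde E$ and $\delta>0$ be continuous on $(T,\infty)$, with $\tilde E$ bounded, and assume that $\Es\leq\tilde E-\delta$ almost everywhere there. Then there is a subsolution that agrees with $z$ on $[0,T]$, is strict on $(T,\infty)$, and has energy $\tilde E$ on $(T,\infty)$.
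\end{prop}

The proof occupies the rest of the section. Constants depend only on $d$, $g$ and $\operatorname{ess\,sup}_t\tr S_t(\T^d)$.

\subsection{The thickness}
Let $C_0$ be the constant in \eqref{eq:cost} below. Choose a continuous function $\omega>0$ on $(T,\infty)$, with $\omega(t)\leq\frac12\min\{1,t-T\}$, so small that
\begin{equation}\label{eq:omega}
C_0\sqrt{\omega(t)}\leq\frac{\delta(t)}4,\qquad(\tilde E-\delta)(t')\leq\tilde E(t)-\frac{\delta(t)}2\quad\text{if }|t'-t|\leq\omega(t).
\end{equation}
We then choose a smooth thickness $c>0$ on $(T,\infty)$ with
$$c+|\dot c|+|\ddot c|\leq\omega.$$
A locally finite sum of bump functions with small positive coefficients will do.

Let $\kappa$ be a smooth even probability density supported in $(-1,1)$. We denote by $\langle\cdot\rangle$ the average over $(s,y)\in\R\times\R^d$ with respect to the product of $\kappa(s)\dif s$ and the standard Gaussian. For a function or a measure $f$, we set
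$$f^{s,y}(t,x)=f(\tau,x-c(t)y),\qquad\tau=t+c(t)s.$$
For $|s|<1$, the map $t\mapsto\tau$ is a diffeomorphism of $(T,\infty)$, and $\dot\tau=1+\dot cs$.

\subsection{The phases}
For each $(s,y)$, consider the measure $\tilde\gamma=\gamma^{s,y}$ and the velocity $\tilde u=\dot\tau u^{s,y}+\dot cy$. The chain rule gives $\partial_t\tilde\gamma+\dv(\tilde u\tilde\gamma)=0$. We define
$$\bar\gamma=\langle\tilde\gamma\rangle,\qquad\bar u\bar\gamma=\langle\tilde u\tilde\gamma\rangle.$$
These measures are symmetric and solve the continuity equation. The marginals of $\bar\gamma_t$ are still $\mathrm dx$ and $\sigma$.

Disintegrate $\gamma_t\dif t=\Gamma^a\otimes\mathrm d\sigma(a)$. For almost every $a$, the time marginal of $\Gamma^a$ is the Lebesgue measure. Hence $\bar\gamma$ has the density
$$\theta(t,x,a)=\int\frac1{c(t)}\kappa\Big(\frac{t'-t}{c(t)}\Big)G_{c(t)}(x-x')\dif\Gamma^a(t',x'),$$
where $G_c$ is the periodized Gaussian of variance $c^2$. It is continuous in $(t,x)$, and it lies between $\min G_{c(t)}>0$ and $\max G_{c(t)}$.

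Similarly, the density $m$ of $\bar u\bar\gamma$ is obtained by integrating smooth kernels against $u\Gamma^a$ and $\Gamma^a$. On a compact interval $J$ it is bounded by $C_J(1+\int_{J'\times\T^d}|u|\dif\Gamma^a)$, where $J'$ is a larger compact interval. This bound belongs to $L^2(\sigma)$. Thus $\theta$ and $m$ have the required regularity.

\subsection{The Reynolds stress}
The momentum of $(\tilde\gamma,\tilde u)$ is $\tilde q=(\dot\tau q+\dot cM(\rho)y)^{s,y}$, where the superscript acts only on the fields. With the same convention, let
$$\tilde S=\big(\dot\tau^2S+\dot\tau\dot c\,q\odot y+\dot c^2M(\rho)\,y\otimes y\big)^{s,y}.$$
Then $\tilde S-\int M(a)\tilde u\otimes\tilde u\dif\tilde\nu=\dot\tau^2R^{s,y}\geq0$. The average $\langle\tilde S\rangle$ is a continuous function. Since \eqref{eq:linear} is preserved by averaging,
\begin{equation}\label{eq:jensen}
\langle\tilde S\rangle\geq\int M(a)\frac{m\otimes m}\theta\dif\sigma.
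\end{equation}
Using the chain rule and $\partial_tM(\rho)+\dv q=0$, we find
$$\partial_t\tilde q+\dv\tilde S=\ddot c\,(sq+M(\rho)y)^{s,y}+\dot\tau^2(\partial_tq+\dv S)^{s,y}.$$
Hence $\bar q=\langle\tilde q\rangle$ and $\bar\rho=\langle\rho^{s,y}\rangle$ satisfy
$$\partial_t\bar q+\dv\langle\tilde S\rangle+\nabla\bar p=-\bar\rho\nabla\Phi+F,$$
with
$$F=\ddot c\,\big\langle sq^{s,y}+M(\rho^{s,y})y\big\rangle+\big\langle\rho^{s,y}\big(\nabla\Phi-\dot\tau^2\nabla\Phi(\cdot-cy)\big)\big\rangle.$$
The field $F$ is symmetric and belongs to $C((T,\infty);L^\infty)$. Since $\|\nabla\Phi-\nabla\Phi(\cdot-h)\|_{L^2}\leq C|h|^{1/2}$, we have
$$\|F(t)\|_{L^2}\leq C\sqrt{\omega(t)}.$$
Moreover, $F(t)$ has zero mean. For the vertical component this follows from the symmetry. For $i<d$, the integrals $\int q_i$ and $\int M(\rho)$ do not depend on time, $\partial_i\Phi=0$, and $\langle s\rangle=\langle y_i\rangle=0$.

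Let $\mathcal R$ be the antidivergence operator of Lemma \ref{lem:antidiv}. The tensor
$$S_1=\langle\tilde S\rangle-\mathcal RF+|\mathcal RF|I$$
is continuous, satisfies $S_1\geq\langle\tilde S\rangle$, and solves the momentum equation without the error $F$. By the formula for $\tilde S$ and the Lipschitz continuity of $\Phi$,
\begin{equation}\label{eq:cost}
E_1(t):=\int\Big(\frac12\tr S_1+\bar\rho\Phi\Big)\leq\langle\Es(\tau)\rangle+C_0\sqrt{\omega(t)}.
\end{equation}
By \eqref{eq:omega}, $E_1\leq\tilde E-\delta/4$. We take
$$\bar S=S_1+\frac2d(\tilde E-E_1)I.$$
By \eqref{eq:jensen}, the triple $(\bar\gamma,\bar u,\bar S)$ is strict, and its energy is $\tilde E$.

Finally, $c,\dot c\to0$ as $t\downarrow T$, so the new states converge to $(\gamma_T,\ell_T)$. We can therefore concatenate with $z$ at time $T$. This proves Proposition \ref{prop:open}.\qed

\section{The energy}\label{sec:energy}

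Let $\mathcal S$ be the set of subsolutions on $[0,\infty)$ that start from the datum and satisfy $\Es\leq E^\circ$ almost everywhere. By Lemmas \ref{lem:compact} and \ref{lem:restart}, it is nonempty, convex and closed. Its elements satisfy $\Em(t)\leq E^\circ$ for all $t$. We define
$$T_*=\inf\{t\geq0:\ \Em(t)<E^\circ\text{ for some element of }\mathcal S\},$$
with $\inf\emptyset=\infty$. On $[0,T_*)$, every element of $\mathcal S$ has $\Em=E^\circ$. Hence $\Es=\Em$ almost everywhere on this interval, and Lemma \ref{lem:sol} applies.

\begin{lemma}\label{lem:pure}
Let $A=0$ and $g>0$. For every $t_0<T_*$, all the elements of $\mathcal S$ have the same state at time $t_0$, and this state is pure.
\end{lemma}
\begin{proof}
Let $(\gamma,\ell)$ be the state of some $z\in\mathcal S$ at time $t_0$. Set
$$V(x)=\int(a-\rho(x))^2\dif\nu_x,\qquad\gamma^\pm=\Big(1\pm\frac12\cos(2\pi x_1)(a-\rho(x))\Big)\gamma.$$
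Since $|a-\rho|\leq2$, the pairs $(\gamma^\pm,\ell)$ are states. Their mean densities satisfy
$$\rho^+-\rho^-=\cos(2\pi x_1)V.$$
For $A=0$ and fixed $\ell$, the mean energy is affine in $\gamma$. Thus the mean energies of these two states have average $E^\circ$.

Let $z^\pm$ be subsolutions starting from them at time $t_0$, as in Lemma \ref{lem:restart}. Following $z$ until $t_0$ and $\frac12(z^++z^-)$ afterwards, we obtain an element of $\mathcal S$. Its mean energy equals $E^\circ$ before $T_*$. By (E2), for almost every $t\in(t_0,T_*)$,
$$E^\circ+\frac18\|v^+-v^-\|_{L^2}^2\leq\frac12(\Em^++\Em^-)\leq\frac12(\Es^++\Es^-)\leq E^\circ.$$
Therefore $v^+=v^-$ and $\Es^\pm=\Em^\pm$. By Lemma \ref{lem:sol}, $(\rho^\pm,v^\pm)$ are two weak solutions with the same velocity. Subtracting their momentum equations, we get
$$\int(\rho_t^+-\rho_t^-)\nabla\Phi\cdot\varphi=0$$
for every smooth $\varphi\in H$ and almost every $t\in(t_0,T_*)$. By continuity, this also holds at $t=t_0$. We choose
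$$\varphi=-\sin(2\pi x_1)\cos(2\pi x_d)e_1+\cos(2\pi x_1)\sin(2\pi x_d)e_d$$
and obtain
$$g\int V\cos^2(2\pi x_1)|\sin(2\pi x_d)|\dif x=0.$$
Hence $V=0$, which means that the state is pure.

Now take two elements of $\mathcal S$. Their midpoint belongs to $\mathcal S$, so its state at $t_0$ is pure. This forces their measures $\gamma_{t_0}$ to agree. Their velocities agree by (E2).
\end{proof}

\begin{lemma}\label{lem:gap}
Let $0\leq A<1$ and $T_*<\infty$. There are $z\in\mathcal S$ and a bounded, continuous, strictly increasing function $\delta$ on $[T_*,\infty)$, with $\delta(T_*)=0$, such that $\Es\leq E^\circ-2\delta$ almost everywhere on $(T_*,\infty)$.
\end{lemma}
\begin{proof}
Choose times $t_n\geq T_*$ with $t_n\to T_*$, subsolutions $z_n\in\mathcal S$, and numbers $\delta_n\in(0,1)$ such that $z_n$ has mean energy at most $E^\circ-\delta_n$ at time $t_n$. Restarting $z_n$ at $t_n$, we may assume that its energy is at most $E^\circ-\delta_n$ on $(t_n,\infty)$. By Lemma \ref{lem:compact}, $z=\sum_{n\geq1}2^{-n}z_n$ belongs to $\mathcal S$. It satisfies the claim with
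$$2\delta(t)=\sum_{n\geq1}2^{-n}\delta_n\big(1-e^{-(t-t_n)_+}\big).\qedhere$$
\end{proof}

\section{Multiphase h-principle}\label{sec:h}

\begin{prop}\label{prop:h}
Let $\bar z$ be a subsolution on $[0,\infty)$ that is strict on $(T,\infty)$, with energy $\tilde E$ there. Then there are subsolutions that agree with $\bar z$ on $[0,T]$, have energy $\tilde E$ almost everywhere on $(T,\infty)$, and satisfy
$$(\gamma_t,\ell_t)\text{ is pure},\qquad\Em(t)=\tilde E(t),\qquad\text{for every }t>T.$$
For each $T'>T$, infinitely many of them have pairwise different curves of states on $(T,T')$.
\end{prop}

Let $X_0$ be the set of subsolutions that are strict on $(T,\infty)$, have energy $\tilde E$ there, and agree with $\bar z$ outside a compact subinterval of $(T,\infty)$. Their states lie in a compact metrizable set. Let $X$ be the closure of their curves of states under locally uniform convergence.

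By Lemma \ref{lem:compact}, $X$ is a compact metric space. Each of its points comes from a subsolution that agrees with $\bar z$ on $[0,T]$ and has energy $\tilde E$ afterwards. On $X\times(T,\infty)$ we consider the defect
$$\mathcal D(t)=\Big(\int a^2\dif\sigma-\int\rho_t^2\dif x\Big)+\big(\tilde E(t)-\Em(t)\big).$$
Both terms are nonnegative and jointly upper semicontinuous. The first one equals $\iint(a-\rho)^2\dif\nu_{t,x}\dif x$, so it vanishes exactly when the state is pure.

We need some algebra to reduce this defect. Fix a compact interval $J\subset(T,\infty)$ and let $D=J\times\overline\Omega$. We say that $Z=(\theta,m,S)$ is \emph{positive} if $(\theta,m)\in L^2(\sigma;C(D))$, $S\in C(D)$, $\theta$ is bounded below by a positive constant, and
$$R(Z)=S-\int M(a)\frac{m\otimes m}\theta\dif\sigma$$
is positive definite on $D$. We do not require that $\int\theta\dif\sigma=1$. Positivity is preserved by continuous perturbations that are small uniformly in $(t,x,a)$.

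Given a Borel set $P$ with $\sigma(P)>0$ and a vector $\xi\in\R^d$, the corresponding \emph{stream} is the constant triple
$$Z_{P,\xi}=\Big(\frac{\mathbf 1_P}{\sigma(P)},\ \frac{\mathbf 1_P}{\sigma(P)}\xi,\ M(a_P)\,\xi\otimes\xi\Big),\qquad a_P=\frac1{\sigma(P)}\int_Pa\dif\sigma.$$
With the convention $0/0=0$, it has $R=0$. By the Cauchy--Schwarz inequality, $R(Z+Z')\geq R(Z)+R(Z')$. Hence positivity is also preserved when we add streams with nonnegative continuous coefficients.

\begin{lemma}[Decomposition]\label{lem:dec}
Let $Z$ be positive with $\int\theta\dif\sigma=1$, and let $0<\eta<\frac14$. Then
$$Z=Z^r+\sum_{n=1}^N\lambda_nZ_n\quad\text{on }D,$$
where the $\lambda_n(t,x)>0$ are smooth, $Z_n=Z_{P_n,u_n}$ with $\operatorname{diam}P_n\leq\eta$ and $u_n\in\mathbb Q^d$, and $Z^r$ is positive with
$$\int\theta^r\dif\sigma\leq2\eta,\qquad\tr S^r\leq2\eta\tr S.$$
\end{lemma}
\begin{proof}
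Let $\varepsilon>0$. Since $C(D)$ is separable, there is a Borel partition $B_0,\dots,B_k$ of $[-1,1]$ with the following properties. For $i\geq1$, the set $B_i$ has positive measure and diameter at most $\eta$, and the map $a\mapsto(\theta,m)\in C(D)$ oscillates by at most $\varepsilon$ on it. The remaining set satisfies
$$\int_{B_0}\big(1+\|(\theta,m)\|_{C(D)}^2\big)\dif\sigma\leq\varepsilon.$$
Let $(\hat\theta,\hat m)$ vanish on $B_0$ and be equal to the average $(\theta_i,m_i)$ of $(\theta,m)$ on each $B_i$, $i\geq1$. Put $\hat Z=(\hat\theta,\hat m,S)$ and $Z'=Z-(1-\eta)\hat Z$.

Outside $B_0$ we have $(\theta',m')=\eta(\theta,m)+O(\varepsilon)$, and on $B_0$ we have $(\theta',m')=(\theta,m)$. Also $S'=\eta S$. Since $\theta$ is bounded below, as $\varepsilon\to0$,
$$R(\hat Z)\to R(Z),\qquad R(Z')\to\eta R(Z),\qquad\int\theta'\dif\sigma\to\eta,$$
uniformly on $D$. We fix $\varepsilon$ so small that $R(\hat Z)>0$, $Z'$ is positive, and $\int\theta'\dif\sigma\leq\frac32\eta$.

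At each point of $D$, let $\hat M=\int M(a)\hat\theta\dif\sigma$ and $r_j=(d\,R(\hat Z)/\hat M)^{1/2}e_j$. A direct computation gives
$$\hat Z=\sum_{i=1}^k\sum_{j=1}^d\sum_\pm\frac{\sigma(B_i)\theta_i}{2d}\,Z_{B_i,\;m_i/\theta_i\pm r_j}.$$
We freeze this formula at finitely many points of $D$ and combine the results by a fine smooth partition of unity. We then replace the velocities by nearby rational ones, and add a small constant to each coefficient. In this way $(1-\eta)\hat Z$ is approximated, uniformly in $(t,x,a)$ and as well as we wish, by a sum $\sum\lambda_nZ_n$ of the stated form. Adding the approximation error to $Z'$, we obtain $Z^r$.
\end{proof}

Write $a_n=a_{P_n}$, $M_n=M(a_n)$ and $D_n=\partial_t+u_n\cdot\nabla$. The next lemma shows how to change the coefficient of a stream.

\begin{lemma}[Potentials]\label{lem:pot}
Let $\phi_1,\dots,\phi_N\in C_c^\infty(\mathring J\times\Omega)$ with $\sum\phi_n=0$. Define
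$$Y_n=-\Big(0,\ \frac{\mathbf 1_{P_n}}{\sigma(P_n)}\nabla D_n\phi_n,\ M_n\,u_n\odot\nabla D_n\phi_n+ga_n\,e_d\odot\nabla\phi_n\Big).$$
Adding $\sum_n(\Delta\phi_nZ_n+Y_n)$ and its reflection to $(\theta,m,S)$ preserves the equations \eqref{eq:ER}, the condition $\int\theta\dif\sigma=1$, and the energy at every time.
\end{lemma}
\begin{proof}
The change in $\int\theta\dif\sigma$ is $\sum\Delta\phi_n=0$. For the rest we may consider a single $n$, and we write $\phi=\phi_n$. The continuity equation follows from
$$\partial_t\Delta\phi+\dv(u_n\Delta\phi-\nabla D_n\phi)=0.$$
The changes in $\rho$ and $q$ are $a_n\Delta\phi$ and $M_n(u_n\Delta\phi-\nabla D_n\phi)$. The momentum equation follows from the identities
\begin{align*}
\partial_t(u_n\Delta\phi-\nabla D_n\phi)+\dv(u_n\otimes u_n\Delta\phi-u_n\odot\nabla D_n\phi)&=-\nabla D_n^2\phi,\\
\dv(e_d\odot\nabla\phi)&=e_d\Delta\phi+\nabla\partial_d\phi.
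\end{align*}
Finally, the change in $S$ consists of spatial derivatives of compactly supported functions, and $\int_\Omega x_d\Delta\phi\dif x=0$. Hence the energy does not change.
\end{proof}

\begin{prop}[Perturbation property]\label{prop:pert}
Let $z\in X_0$, let $J_0\subset(T,\infty)$ be a compact interval, and let $\varepsilon>0$. Then there are elements of $X_0$ arbitrarily close to $z$ with $\mathcal D<\varepsilon$ on $J_0$.
\end{prop}
\begin{proof}
Take a compact interval $J\subset(T,\infty)$ containing $J_0$ in its interior. We apply Lemma \ref{lem:dec} to $z$, with $\eta$ to be fixed later. Then $L=\sum\lambda_n\in[\frac12,1]$. We measure the overlap of the streams by
$$w=\sum_{n\neq n'}\lambda_n\lambda_{n'}=L^2-\sum_n\lambda_n^2,\qquad W(t)=\int_\Omega w\dif x.$$
Let $0<\alpha<1$. Take $\chi\in C_c^\infty(\mathring J\times\Omega;[0,1])$ such that $\{x\in\Omega:\chi(t,x)\neq1\}$ has measure at most $\alpha$ for every $t\in J_0$.

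\medskip\noindent\emph{Step 1: one family of waves.}
For $n<n'$, choose $k_{nn'}\in\mathbb Z^d\setminus\{0\}$ orthogonal to $u_n-u_{n'}$. This is possible because $d\geq2$ and the velocities are rational. Passing to multiples, we may assume that these vectors have pairwise different lengths. Let $k_{n'n}=-k_{nn'}$. For $\Lambda\in\mathbb N$, put
$$s_{nn'}=\sin\big(2\pi\Lambda k_{nn'}\cdot(x-u_nt)\big),\qquad\phi_n=-\frac{\chi\lambda_n}2\sum_{n'\neq n}\frac{\lambda_{n'}s_{nn'}}{(2\pi\Lambda|k_{nn'}|)^2}.$$
By orthogonality, $s_{n'n}=-s_{nn'}$, so that $\sum\phi_n=0$. Since $D_ns_{nn'}=0$, we have, uniformly on $D$,
$$\Delta\phi_n=\frac{\chi\lambda_n}2\sum_{n'\neq n}\lambda_{n'}s_{nn'}+O(\Lambda^{-1}),\qquad Y_n=O(\Lambda^{-1}),\qquad\phi_n=O(\Lambda^{-2}).$$

We add the perturbation of Lemma \ref{lem:pot}. The new coefficients $\lambda_n+\Delta\phi_n$ are smooth and have the same sum $L$. They are at least $\frac12\lambda_n-O(\Lambda^{-1})$, hence positive for large $\Lambda$. We add the terms $Y_n$ to the remainder, which stays positive for large $\Lambda$. Thus the new subsolution belongs to $X_0$. Its states converge to the old ones, uniformly in time, as $\Lambda\to\infty$.

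The frequencies $k_{nn'}$ have different lengths. An integration by parts in $x$ therefore gives, uniformly in $t$,
$$W^{\rm new}(t)=W(t)-\frac18\int_\Omega\chi^2\sum_{n\neq n'}\lambda_n^2\lambda_{n'}^2\dif x+O(\Lambda^{-1}).$$
By the Cauchy--Schwarz inequality and $w\leq1$, for $t\in J_0$,
\begin{equation}\label{eq:gain}
W^{\rm new}(t)\leq W(t)-\frac{(W(t)-\alpha)_+^2}{8N^2}+O(\Lambda^{-1}).
\end{equation}

\medskip\noindent\emph{Step 2: iteration.}
We repeat Step 1 a total of $\lceil16N^2/\alpha^2\rceil$ times, always with the same streams. Each time we take $\Lambda$ so large that the error in \eqref{eq:gain} is at most $\alpha^2/(16N^2)$. If $W(t)\geq2\alpha$, one step lowers $W(t)$ by at least $\alpha^2/(16N^2)$. If $W(t)<2\alpha$, the new value is at most $3\alpha$. Since $W\leq1$ initially, we end with $W\leq3\alpha$ on $J_0$.

Taking the frequencies large enough, the result $\tilde z\in X_0$ is as close to $z$ as we wish. Its remainder satisfies $\int\theta^r\dif\sigma\leq2\eta$ and $\tr S^r\leq3\eta\tr S$, where $S$ is the original stress. From now on $\lambda_n$ and $w$ refer to $\tilde z=(\tilde\theta,\tilde m,\tilde S)$.

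\medskip\noindent\emph{Step 3: the defect.}
At each point, the variance of $a$ with respect to $\tilde\theta\dif\sigma$ is at most $\int(a-a_n)^2\tilde\theta\dif\sigma$, for any $n$. Averaging over $n$ with the weights $\lambda_n/L\leq2\lambda_n$, we get
\begin{equation}\label{eq:var}
\int(a-\tilde\rho)^2\tilde\theta\dif\sigma\leq8\eta+\eta^2+8w.
\end{equation}

For the kinetic part we introduce
\begin{align*}
Q_Z(\xi)&=\tr S-2\xi\cdot\int Mm\dif\sigma+|\xi|^2\int M\theta\dif\sigma\\
&=\tr R(Z)+\int M\Big|\frac m\theta-\xi\Big|^2\theta\dif\sigma,
\end{align*}
which is linear in $Z$. For a stream, $Q_{Z_n}(\xi)=M_n|u_n-\xi|^2$. For the remainder, $Q_{Z^r}(\xi)\leq2\tr S^r+4|\xi|^2\int\theta^r\dif\sigma$. Let $U=\max_n|u_n|$. Taking $\xi=u_n$ and averaging as before,
\begin{equation}\label{eq:kin}
\min_\xi Q_{\tilde z}(\xi)\leq6\eta\tr S+16\eta\sum_n\lambda_n|u_n|^2+16U^2w.
\end{equation}
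Here $(1-A)\sum\lambda_n|u_n|^2\leq\tr\tilde S$, and $\int\tr\tilde S=\int\tr S$ at every time.

The field $b=\int\tilde m\dif\sigma$ belongs to $H$, by the continuity equation and $\int\tilde\theta\dif\sigma=1$. It minimizes $\xi\mapsto\int|\tilde m/\tilde\theta-\xi|^2\tilde\theta\dif\sigma$ at each point. Since $1-A\leq M\leq2$, it follows that $Q_{\tilde z}(b)\leq\frac2{1-A}\min_\xi Q_{\tilde z}(\xi)$. By \eqref{eq:dual} with $\varphi=b$,
$$\tilde E(t)-\Em(t)\leq\frac12\int Q_{\tilde z}(b)\dif x.$$
Combining this with \eqref{eq:var} and \eqref{eq:kin}, we conclude that
$$\mathcal D\leq C\eta+C(1+U^2)\alpha\quad\text{on }J_0,$$
where $C$ depends only on $A$ and $\sup_{J_0}\int\tr S$. We choose first $\eta$, which determines $N$ and $U$, and then $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:h}]
Let $J_k$ be an increasing sequence of compact intervals exhausting $(T,\infty)$. The subset of $X$ on which $\max_{J_k}\mathcal D<1/k$ is open by upper semicontinuity, and dense by Proposition \ref{prop:pert}. By Baire's theorem, the curves with $\mathcal D(t)=0$ for all $t>T$ are dense in $X$. They have the required properties.

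Suppose that they had only finitely many restrictions to $(T,T')$. By density, the restriction of $\bar z$ would be one of them. But $\bar z$ is strict, so it has $\mathcal D>0$ by \eqref{eq:defect}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:B} and \ref{thm:E}}

\emph{Existence and nonuniqueness.}
If $T_*=\infty$, we take any element of $\mathcal S$. Otherwise, we take $z$ and $\delta$ from Lemma \ref{lem:gap}. We apply Propositions \ref{prop:open} and \ref{prop:h} with $T=T_*$, and with either $\tilde E=E^\circ$ or $\tilde E=E^\circ-\delta$.

The resulting subsolutions belong to $\mathcal S$. They satisfy $\Em=E^\circ$ on $[0,T_*)$ and $\Em=\tilde E$ on $(T_*,\infty)$, and $\Es=\Em$ almost everywhere. By Lemma \ref{lem:sol}, $(\rho,v)$ is a global weak solution. Its states are pure after $T_*$. If $A=0$ and $g>0$, they are also pure before $T_*$ by Lemma \ref{lem:pure}, and then the solution is renormalized.

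The marginal $\sigma$ is the distribution of $\rho^\circ$. Hence the Casimirs take their initial values whenever the state is pure. At all other times, Jensen's inequality bounds the convex ones.

The strong continuity of $v$, for $t\neq T_*$ and at $t=0$, follows from (E3). The density is weakly continuous and $\|\rho(t)\|_{L^2}\leq\|\rho^\circ\|_{L^2}$, so it is strongly continuous at every time at which the state is pure. This proves (i) and (iii) in Theorem \ref{thm:B}, and their counterparts in Theorem \ref{thm:E}(a).

For Theorem \ref{thm:E}(b), we start from any element of $\mathcal S$. We apply the same two propositions with $T=0$ and $\delta=\tilde E-E^\circ$.

\medskip\noindent\emph{Uniqueness.}
By Lemma \ref{lem:sol}, an admissible renormalized solution on $[0,T)$ defines a subsolution. Restarting it at any time $T'<T$, we obtain an element of $\mathcal S$. Statement (ii) now follows from Lemma \ref{lem:pure}.

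\medskip\noindent\emph{Classical solutions.}
We use the relative energy method; see e.g.~\cite{BDS11}. Let $(r,U)$ be a $C^1$ solution on $[0,T]\times\overline\Omega$, and let $(\rho,v)$ be one of the admissible solutions constructed above. We test \eqref{eq:weak2} with $U$, and \eqref{eq:weak1} with $|U|^2$, $r$ and $x_d$. Using $E\leq E^\circ$ and $\|\rho(t)\|_{L^2}\leq\|\rho^\circ\|_{L^2}$, we obtain, for almost every $t<T$,
\begin{multline*}
\frac12\int_\Omega\big(M(\rho)|v-U|^2+|\rho-r|^2\big)(t)\leq-\int_0^t\!\int_\Omega M(\rho)(v-U)\otimes(v-U):\nabla U\\
-\int_0^t\!\int_\Omega(\rho-r)(v-U)\cdot\big(A(\partial_tU+U\cdot\nabla U)+ge_d+\nabla r\big).
\end{multline*}
Gr\"onwall's inequality gives $(\rho,v)=(r,U)$ on $[0,T]$. By (iii), this is only possible if $T_*\geq T$.\qed

\appendix

\section{Galerkin approximation}\label{sec:galerkin}

We prove Lemma \ref{lem:restart} by the usual semi-Galerkin scheme for inhomogeneous fluids. Let $\rho$ be the mean density of the given state $(\gamma,\ell)$. Let $H_N\subset H$ be the space of trigonometric polynomials of degree at most $N$. We look for $v_N(t)\in H_N$, with flow $X_t$ starting from $X_{t_0}=\mathrm{id}$, such that $\rho_N=\rho\circ X_t^{-1}$ satisfies
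$$\int M(\rho_N)(\partial_tv_N+v_N\cdot\nabla v_N)\cdot\varphi=-\int\rho_N\nabla\Phi\cdot\varphi,\qquad\int M(\rho)v_N(t_0)\cdot\varphi=\int\ell\cdot\varphi,$$
for all $\varphi\in H_N$.

After the change of variables $x\mapsto X_t(x)$, this is an ordinary differential equation for $(X_t-\mathrm{id},v_N)\in C(\T^d;\R^d)\times H_N$. Its coefficients are locally Lipschitz. Indeed, $\nabla\Phi\cdot\varphi$ is Lipschitz because $\varphi_d$ vanishes on $\partial\Omega$. Moreover, the mass matrix is bounded below by $(1-A)I$ when $X_t$ preserves volume, so it is invertible near such maps.

Taking $\varphi=v_N$ shows that $\int(\frac12M(\rho_N)|v_N|^2+\rho_N\Phi)$ is constant. Hence the solution is global. By \eqref{eq:dual} with $\varphi=v_N(t_0)$, this constant is at most $\Em(\gamma,\ell)$.

Let $\gamma^N_t$ be the image of $\gamma$ under $(x,a)\mapsto(X_t(x),a)$. Put $u^N=v_N$ and $S^N=M(\rho_N)v_N\otimes v_N$. This triple satisfies Definition \ref{def:sub}, except that the momentum equation is tested only against $H_N$. The proof of Lemma \ref{lem:compact} applies as $N\to\infty$, because every smooth element of $H$ is a $C^1$ limit of elements of $\bigcup_NH_N$. The limit is the required subsolution.\qed

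\section{Antidivergence operator}

The following operator is a variant of the one in \cite{DS13}. Since our strict subsolutions fill the whole domain, we do not need the control of the support that is used in \cite{GHM24}.

\begin{lemma}\label{lem:antidiv}
For a vector field $F\in L^\infty(\T^d)$ with zero mean, let $h=\Delta^{-1}F$ and
$$\mathcal RF=\nabla h+(\nabla h)^{\mathsf T}-(\dv h)I.$$
Then $\mathcal RF$ is a continuous field of symmetric matrices, $\mathcal R$ commutes with the reflection $\iota$, and
$$\dv\mathcal RF=F,\qquad\|\mathcal RF\|_{L^2}\leq C\|F\|_{L^2},\qquad\|\mathcal RF\|_{C^0}\leq C\|F\|_{L^\infty}.$$
\end{lemma}
\begin{proof}
We have $\dv\mathcal RF=\Delta h+\nabla\dv h-\nabla\dv h=F$. The kernel of $\nabla\Delta^{-1}$ is integrable, which gives the two bounds and the continuity. The formula is invariant under the isometries of $\T^d$.
\end{proof}

\end{document}
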